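\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\RR}{\mathrel{\mathcal R}}
\newcommand{\bone}{b_1^{(2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\long\def\Restate#1#2{\medskip\par\noindent
{\bf Theorem \ref{#1}.} {\it #2}\par\medskip}

\begin{document}
\title{Coarse embeddings into graph manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity and classification of graph manifold groups with
boundary from quasi-isometries to coarse embeddings. Let $G$ be an infinite
finitely presented group, without infinite torsion subgroups, which coarsely
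embeds in the fundamental group of a graph manifold with boundary. We show that
$G$ has a finite hierarchy over finite and two-ended groups. If its first
$\ell^2$-Betti number vanishes, $G$ is virtually a graph manifold group.
For any two non-geometric graph manifolds, closed or not, we decide whether the
group of the first coarsely embeds in that of the second, by a simulation
relation between two-colored graphs. We also determine the Artin groups which
coarsely embed in graph manifold groups with boundary.
\end{abstract}
\maketitle

In Gromov's view of groups as metric spaces \cite{Gromov}, quasi-isometry takes
the place of isomorphism and coarse embedding takes the place of inclusion.
A map $f$ is a \emph{coarse embedding} if
$$\rho_-(d(x,y))\le d(f(x),f(y))\le\rho_+(d(x,y))$$
for non-decreasing \emph{control functions} $\rho_\pm$ which tend to infinity.
Examples are quasi-isometric embeddings and inclusions of finitely generated
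subgroups, however distorted. The rigidity and classification problems both have
stronger forms in this setting. Which groups coarsely embed in the members of a
given class? Which members embed in which?

We consider these problems for graph manifolds. For quasi-isometries the answers
are known. Rigidity is due to Kapovich and Leeb \cite{KL97} up to finite
kernels, and in the following form to Ha\"\i ssinsky and Lecuire \cite{HL}.
Throughout, $F$ denotes a finitely generated non-abelian free group.

\begin{theorem*}[Rigidity Theorem]
A finitely generated group quasi-isometric to $F_2\times\Z$ is virtually
$F\times\Z$. One quasi-isometric to the group of a non-geometric graph manifold
$M$ is virtually the group of a non-geometric graph manifold, which has boundary
if and only if $M$ does.
\end{theorem*}

Classification is due to Behrstock and Neumann \cite{BN}. Let $\Gamma(M)$ be
the graph dual to the geometric decomposition of $M$. A vertex is black if its
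Seifert piece meets $\partial M$, and white otherwise. Then $\pi_1(M)$ and
$\pi_1(N)$ are quasi-isometric exactly when $\Gamma(M)$ and $\Gamma(N)$ are
bisimilar, and in that case the universal covers are bilipschitz homeomorphic.

Our main result is a rigidity theorem in which the map need be neither coarsely
onto nor undistorted. Here $\bone$ is the first $\ell^2$-Betti number.

\Restate{th:rigid}{Let $G$ be an infinite finitely presented group with no
infinite torsion subgroup and with $\bone(G)=0$. Suppose $G$ coarsely embeds in
$\pi_1(N)$, where $N$ is a non-geometric graph manifold with non-empty boundary.
Then $G$ is virtually $\Z$, $\Z^2$, $F\times\Z$, or the group of a non-geometric
graph manifold with non-empty boundary. In the last two cases every coarse
embedding $G\to\pi_1(N)$ is a quasi-isometric embedding.}

All the groups listed occur for suitable $N$. The condition $\bone(G)=0$ plays
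the part that zero Euler characteristic plays in \cite{KL97}; free groups show
that some such condition is needed. Without it we still have:

\Restate{th:hierarchy}{Let $G$ be a finitely presented group with no infinite
torsion subgroup which coarsely embeds in the group of a non-geometric graph
manifold with non-empty boundary. Then $G$ is obtained from finite groups and
virtual surface groups by finitely many amalgams and HNN extensions over finite
or two-ended groups.}

Surface groups include $\Z^2$. It follows, for instance, that no finite volume
hyperbolic $3$-manifold group coarsely embeds in such a group.

For the classification we need a one-sided form of bisimilarity. A
\emph{simulation} of a two-colored graph $\Gamma$ by $\Gamma'$ is a non-empty
relation $\mathcal R$ between their vertices such that, whenever $a\RR b$:
\begin{itemize}
\item[(S1)] each neighbor of $a$ is related to some neighbor of $b$;
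\item[(S2)] if $a$ is white then $b$ is white, and for each neighbor $b'$ of $b$
some neighbor of $a$ is related to $b'$.
\end{itemize}
A vertex with a loop counts as its own neighbor.

\Restate{th:class}{For non-geometric graph manifolds $M$ and $N$, with or
without boundary, the following are equivalent:
\begin{enumerate}
\item $\tilde M$ has a bilipschitz embedding in $\tilde N$.
\item $\pi_1(M)$ quasi-isometrically embeds in $\pi_1(N)$.
\item $\pi_1(M)$ coarsely embeds in $\pi_1(N)$.
\item There is a simulation of $\Gamma(M)$ by $\Gamma(N)$.
\end{enumerate}}

The last condition can be tested in polynomial time. Right-angled tree groups
are at the bottom of the resulting preorder and closed graph manifold groups are
at the top. In between there are infinite chains, and there are pairs of groups
which embed in each other without being quasi-isometric. As an application we
prove:

\Restate{th:artin}{An Artin group coarsely embeds in the group of some
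non-geometric graph manifold with non-empty boundary if and only if its
presentation graph is a forest.}

These results fall short of rigidity for coarse embeddings into all $3$-manifold
groups. Theorem~\ref{th:rigid} does not treat closed targets or targets with
hyperbolic pieces, and when $\bone(G)>0$ we do not prove that $G$ is virtually a
$3$-manifold group.

The closest earlier work is as follows. Ha\"\i ssinsky \cite{Ha} showed that
groups which quasi-isometrically embed in $\mathbb H^3$ are virtually Kleinian.
Kapovich and Kleiner \cite{KK} studied groups which \emph{act} on coarse
Poincar\'e duality spaces, and Bestvina, Kapovich and Kleiner \cite{BKK} gave
obstructions to coarse embeddings in manifolds. Bader, Bensaid and Petyt
\cite{BBP1,BBP2} study quasi-isometric embeddings between right-angled Artin
groups. Bensaid, Genevois and Tessera \cite{BGT} relate coarse separation of
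hyperbolic groups to splittings.

Asymptotic cones, the main tool of \cite{KL97}, do not retain a coarse
embedding, so we argue differently. We remove the Seifert pieces of the target
one layer at a time, starting at the boundary. The only obstruction to removing
a layer is a family of classes in $H^2(G;\Z/2[G])$, and these classes produce
splittings of $G$. The use of such classes and their stabilizers goes back to
Farrell \cite{Fa} and Bowditch \cite{Bo}, and the passage from separating lines
to splittings to Papasoglu \cite{Pa}. All our bilipschitz homeomorphisms come
from the construction of \cite{BN}. Simulation relations are a standard notion
in computer science \cite{Mi}.

\section{Strips in flip manifolds}\label{sec:strips}

Let $\Gamma$ be a finite connected two-colored graph with at least one edge, and
let $m\ge2$. We build a flip manifold $N_m(\Gamma)$ in the sense of \cite{KL98}.
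For each vertex take $\Sigma\times S^1$, where $\Sigma$ is a hyperbolic surface
of genus two with geodesic boundary, and the fiber and boundary circles have
length $1$. For each pair of neighbors glue $m$ pairs of boundary tori,
exchanging base and fiber. Leave $m$ tori unglued on each black piece and none
on a white piece. By \cite[Theorem 3.2]{BN}, the universal cover of a
non-geometric graph manifold $N$ is bilipschitz homeomorphic to that of
$N_m(\Gamma(N))$.

Let $Y$ be the universal cover of $N_m(\Gamma)$. It is a CAT(0) space, made of
\emph{pieces} $X_v\times\R$ glued along \emph{planes} in the pattern of a tree.
Connected unions of pieces are convex. Two boundary lines of $X_v$ stay close
only along a bounded set, and fibers of adjacent pieces are perpendicular. This
gives:
\begin{itemize}
\item[(Y1)] If two distinct pieces are not adjacent, the intersection of their
$r$-neighborhoods lies within finite distance of a line. If they are adjacent,
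it lies within $r$ of their common plane.
\item[(Y2)] Fibers of distinct pieces are at infinite Hausdorff distance.
\end{itemize}

In each surface $\Sigma$ fix the following systems of disjoint geodesic arcs
orthogonal to the boundary. One system cuts $\Sigma$ into disks. For each
boundary circle $b$, another has all its endpoints on $b$ and cuts $\Sigma$ into
collars of the other boundary circles. Let $U$ be a connected union of pieces. A
\emph{strip} of $U$ is a set $\sigma=a\times\R\subset U$, where $a$ is a lift of
one of our arcs and $\partial a\times\R\subset\partial U$. It separates $U$ into
two sides.

Let $G$ be a one-ended group acting properly and cocompactly on a simply
connected $2$-complex $K$, and let $f$ be a coarse embedding of the vertex set
of $K$ in $U$. Cochains have coefficients in $\Z/2$. ``Bounded'' will mean
bounded in terms of $K$, $Y$ and the control functions. A side of a strip
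$\sigma$ is \emph{deep} if it contains points of the image arbitrarily far from
$\sigma$.

We attach a class to each strip $\sigma=a\times\R$. Let $A$ be the set of
vertices mapped to one side, and put $u=\delta1_A$. If an edge lies in the
support of $u$, the geodesic joining the images of its ends meets $\sigma$. We
call the integer part of the $\R$-coordinate of a meeting point the
\emph{height} of the edge. For $t\in\Z$ let $u_t$ be the part of $u$ of height
at most $t$, and put
$$\beta_t=\delta u_t.$$
A $2$-cell in the support of $\beta_t$ has an edge of height $\le t$ and an edge
of height $>t$. So the support is mapped boundedly close to $a\times\{t\}$, and
has bounded diameter. As $u_t+u_{t-1}$ has finite support, the class
$$\alpha(\sigma)=[\beta_t]\in H^2_c(K)$$
does not depend on $t$. We call $\sigma$ \emph{essential} if
$\alpha(\sigma)\ne0$.

\begin{lemma}\label{le:strip}
If $\sigma$ is inessential then, on one of its sides, the image of $f$ lies in a
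bounded neighborhood of $\sigma$. If $\sigma$ is essential then both sides are
deep, and $\sigma$ lies in a bounded neighborhood of the image.
\end{lemma}

\begin{proof}
Suppose $\alpha(\sigma)=0$. There are finitely many $G$-orbits of cochains whose
support has a given diameter. Hence $\beta_t=\delta b_t$, where $b_t$ is
supported boundedly close to the support of $\beta_t$, and $b_t=0$ if
$\beta_t=0$. The cochain
$$u_t+u_{t-1}+b_t+b_{t-1}$$
is a cocycle whose support is mapped boundedly close to $a\times\{t\}$. Since
$K$ is simply connected and one-ended, it is $\delta1_{E_t}$ for a unique finite
set $E_t$. By finiteness of orbits again, $E_t$ is mapped boundedly close to
$a\times\{t\}$. The sum over $t$ is locally finite and gives
$u=\delta\sum_t1_{E_t}$. So $A$ or its complement is contained in
$\bigcup E_t$.

Conversely, suppose a side is not deep; we may assume it is the side defining
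$A$. Give each vertex of $A$ the height of the point of $\sigma$ nearest its
image, and let $A_t$ consist of those of height at most $t$. Then
$u_t+\delta1_{A_t}$ has finite support and coboundary $\beta_t$, so $\sigma$ is
inessential. Finally, if $\sigma$ is essential then every $\beta_t$ is non-zero,
so the image comes boundedly close to every $a\times\{t\}$.
\end{proof}

Say that a piece of $U$ is \emph{exposed} along a circle $b$ of its base surface
if all its planes which lie over $b$ are in $\partial U$. The arc system
belonging to $b$ then gives strips of $U$.

\begin{lemma}\label{le:peel}
Let $W$ be a set of pieces of $U$, each exposed along a chosen circle. If all
the corresponding strips are inessential, then the image of $f$ lies boundedly
close either to one plane or to one component of the union of the pieces of $U$
not in $W$.
\end{lemma}

\begin{proof}
The strips are disjoint and form a locally finite family, so they are the edges
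of a dual tree. The image is not within finite distance of a union of two
strips, since a one-ended group does not have linear growth. By
Lemma~\ref{le:strip} each strip thus has exactly one deep side. Orient the edges
towards their deep sides. For the same reason no two edges point away from each
other. Nor is there an infinite directed ray, since a given point of the image
would be boundedly close to infinitely many of its strips.

So all edges point towards one vertex, and the image lies boundedly close to the
corresponding region. The strips cut each piece of $W$ into collars of planes.
The region is therefore a bounded neighborhood of a plane, or a connected union
of pieces not in $W$ with collars attached.
\end{proof}

Whenever we apply this lemma we compose $f$ with the nearest point projection to
the convex set obtained. This moves $f$ a bounded distance.

\section{Splittings}\label{sec:split}

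From now until Section~\ref{sec:graphs} we assume that $\Gamma$ has a black
vertex. The \emph{depth} of a piece of $Y$ is the distance in $\Gamma$ from its
vertex to the nearest black vertex. Let $Y_j$ be the union of the pieces of depth
at least $j$. Thus $Y_0=Y$, and $Y_j$ is empty for large $j$. In a component of
$Y_j$, each piece of depth $j$ is exposed along at least $m$ circles.

A group has \emph{level} $j$ if it coarsely embeds in a component of $Y_j$ or in
$\R^2$. A one-ended group which coarsely embeds in $\R^2$ has at most quadratic
growth, so is virtually $\Z^2$.

We use the JSJ decomposition over two-ended groups in the following form. A
subset of $G$ is \emph{almost invariant over} a subgroup $C$ if it is invariant
under left multiplication by $C$ and its coboundary in the Cayley graph consists
of finitely many $C$-orbits.

\begin{theorem}[\cite{DSa,DSw,SS}; see {\cite[Section 4]{GL}}]\label{th:jsj}
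Let $G$ be finitely presented, one-ended, and not virtually a surface group.
Then $G$ has a minimal finite graph of groups decomposition, possibly trivial,
with two-ended edge groups and finitely presented vertex groups of two kinds.
The \emph{hanging} vertex groups are virtually non-abelian free. The
\emph{rigid} vertex groups $V$ have the following property: if $A\subset G$ is
almost invariant over a two-ended subgroup $C$, then $A\cap V$ or $V\setminus A$
lies within finite distance of $C$.
\end{theorem}

The last assertion holds because, up to a set within finite distance of $C$,
every such $A$ is either pulled back from a set of vertices of the Bass--Serre
tree or defined by a curve in a hanging orbifold.

\begin{lemma}\label{le:level}
Let $G$ be as in Theorem~\ref{th:jsj}, of level $j$ and with no infinite torsion
subgroup. Then every one-ended finitely presented subgroup $V_0$ of a rigid
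vertex group has level $j+1$.
\end{lemma}

\begin{proof}
As $G$ is not virtually $\Z^2$, it coarsely embeds in a component $U$ of $Y_j$.
Choose Cayley complexes $K_0\subset K$ for $V_0$ and $G$. By
Lemma~\ref{le:peel}, applied to the pieces of depth $j$, it suffices to show that
every strip $\sigma$ of $U$ is inessential for $V_0$. The class of $\sigma$ for
$V_0$ is the restriction of $\alpha=\alpha(\sigma)\in H^2_c(K)$. Suppose this
restriction is non-zero.

Then the support of every $\beta_t$ meets $K_0$. These supports have bounded
diameter and leave every finite set. So infinitely many distinct $\beta_t$ lie
in one $V_0$-orbit, and the stabilizer of $\alpha$ in $V_0$ is infinite. It
contains an element $c$ of infinite order. Write $c\beta_0+\beta_0=\delta w$ with
$w$ finitely supported, and put
$$\bar u=\sum_{k\in\Z}c^kw,\qquad \bar u_+=\sum_{k\ge0}c^kw.$$
These sums are locally finite, $\delta\bar u=0$, and $\delta\bar u_+=\beta_0$.
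Thus $\bar u=\delta1_{\bar A}$, where $\bar A$ is almost invariant over
$\langle c^2\rangle$.

By Theorem~\ref{th:jsj} we may assume that $\bar A\cap V_0$ lies within finite
distance of $\langle c\rangle$. Assign to each of its points a nearest power
$c^k$, and let $\bar A_+$ consist of the points with $k\ge0$. On $K_0$ the
cochain $\bar u_++\delta1_{\bar A_+}$ has finite support, and its coboundary is
$\beta_0|_{K_0}$. So $\alpha$ restricts to zero, a contradiction.
\end{proof}

\begin{theorem}\label{th:hierarchy}
Let $G$ be a finitely presented group with no infinite torsion subgroup which
coarsely embeds in the group of a non-geometric graph manifold with non-empty
boundary. Then $G$ is obtained from finite groups and virtual surface groups by
finitely many amalgams and HNN extensions over finite or two-ended groups.
\end{theorem}

\begin{proof}
By Dunwoody's theorem \cite{Du}, a finitely presented group is a finite graph of
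groups with finite edge groups whose vertex groups are finitely presented and
have at most one end. So we may assume $G$ is one-ended. We use downward
induction on the level $j$. For large $j$ the group is virtually $\Z^2$. In
general, if $G$ is not virtually a surface group, split it by
Theorem~\ref{th:jsj} and then split each vertex group over finite groups. The
one-ended groups which result lie in rigid vertex groups, so have level $j+1$ by
Lemma~\ref{le:level}.
\end{proof}

\section{Seifert pieces}\label{sec:pieces}

Call a group a \emph{block} if it acts minimally and cocompactly, with two-ended
stabilizers, on a locally finite tree with more than two ends. Examples are
$F\times\Z$ and the Baumslag--Solitar groups of exponential growth.

The arcs which cut $\Sigma$ into disks lift to a decomposition of $X_v$ into
disks, with a dual tree $T_v$. A \emph{subsurface} of $X_v$ will mean the union
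of the disks of a subtree without leaves. It is convex. It is \emph{bushy} if
the unbranched segments of the subtree have bounded length. Bushy subsurfaces
are uniformly bilipschitz homeomorphic to the fattened trivalent tree $X_0$
\cite[Lemma 1.1]{BN}.

\begin{proposition}\label{pr:block}
Let $f$ be a coarse embedding of a block $B$ in $Y$. Then $f(B)$ is at bounded
Hausdorff distance from $X'\times\R$, for a bushy subsurface $X'$ of some $X_v$.
The image of a vertex stabilizer of $B$ is at finite Hausdorff distance from a
fiber of this piece. In particular $B$ is quasi-isometric to $F_2\times\Z$.
\end{proposition}

\begin{proof}
Let $T$ be the tree on which $B$ acts. For $K$ we take the associated tree of
lines, which is homeomorphic to $T\times\R$. Let $\ell$ be one of its vertex
lines. By (Y2) there is at most one piece $v$ whose fibers are at finite
Hausdorff distance from $f(\ell)$.

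We claim that, in any connected union of pieces containing the image, every
essential strip $\sigma$ lies in $v$. We have $H^2_c(K)=H^1_c(T)$, the space of
locally constant functions on the ends of $T$ modulo constants. Suppose a class
has representatives in the balls of radius $r$ about two vertices $x$ and $y$.
The function is then constant on the ends of the component of
$T\setminus B(x,r)$ containing $y$, and likewise with $x$ and $y$ exchanged. If
$x$ and $y$ are far enough apart, these two sets cover all ends, and they overlap
because $T$ branches between the balls. The class is then zero. So for an
essential strip the supports of all the $\beta_t$ lie within finite distance of
$\ell$. Hence $\sigma$ lies within finite distance of $f(\ell)$. Both are
coarsely equivalent to $\R$, so their Hausdorff distance is finite. This proves
the claim.

Now apply Lemma~\ref{le:peel} for $j=0,1,2,\dots$ in turn, removing the pieces of
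depth $j$ other than $v$. Each of these is exposed when its turn comes: it has at
least two circles leading to $\partial Y$ or to pieces of depth $j-1$, and at
most one of its planes leads to $v$. The image never lies close to a plane,
because $B$ has exponential growth. So $v$ exists, and after a bounded change
the image lies in $X_v\times\R$.

Take $U=X_v\times\R$. Every edge of $T_v$ now gives a strip. Some strip is
essential, since otherwise the proof of Lemma~\ref{le:peel} would put the image
close to a line. By Lemma~\ref{le:strip} the essential strips are those with two
deep sides, so they form a subtree without leaves. Let $X'$ be its subsurface.
The strips on the frontier of $X'\times\R$ are inessential and their inner sides
are deep. By Lemma~\ref{le:strip} the image and $X'\times\R$ are therefore at
bounded Hausdorff distance. Finally $X'$ is bushy, since a long unbranched
segment would give a large ball in $B$ with only quadratically many points.
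\end{proof}

To assemble these subsurfaces we need the construction of Behrstock and Neumann
without the assumption of a group action. Let $\Delta$ be a finite connected
two-colored graph with an edge. A \emph{$\Delta$-space} is a tree of pieces
$X\times\R$, glued along boundary planes by isometries exchanging base and
fiber, with the following properties.
\begin{itemize}
\item The surfaces $X$ are uniformly bilipschitz homeomorphic to $X_0$.
\item Each piece is labeled by a vertex of $\Delta$. Each boundary line of $X$
carries the label of the piece glued there, or the label $\partial$ if it is
unglued.
\item In a piece labeled $a$ the labels which occur are the neighbors of $a$,
together with $\partial$ if $a$ is black. Each occurs within a uniform distance
of every point of $X$.
\end{itemize}
The universal cover of $N_m(\Delta)$ is an example.

\begin{proposition}[Behrstock--Neumann]\label{pr:BN}
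Any two $\Delta$-spaces are bilipschitz homeomorphic.
\end{proposition}

\begin{proof}
This is the argument for \cite[Theorem 3.2]{BN}, which we recall. Compare a
given $\Delta$-space with one made of copies of $X_0$ carrying standard
labelings. By \cite[Theorem 1.3]{BN}, an $L'$-bilipschitz map from a boundary
line of $X$ to an equally labeled line of $X_0$ extends to a label preserving
$\phi(L')$-bilipschitz homeomorphism which is $L$-bilipschitz on all the other
boundary lines. Here $L$ and $\phi$ depend only on $\Delta$ and the two uniform
bounds in the definition. Extend piece by piece by products of such maps with
maps of the fiber. Since base and fiber are exchanged at each plane, the
constants do not accumulate.
\end{proof}

\begin{definition}
Two subgroups of the form $F\times\Z$ are \emph{linked} if they are joined by a
finite sequence of subgroups of this form in which consecutive terms have a
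common subgroup $\Z^2$. A finitely generated group is \emph{chained} if it has a
subgroup $F\times\Z$ which is linked to all its conjugates.
\end{definition}

Groups which are virtually $F\times\Z$ are chained, as are the groups of the
manifolds $N_m(\Delta)$.

\begin{theorem}\label{th:chained}
Let $f$ be a coarse embedding of a chained group $G$ in $Y$. Then $f(G)$ is at
finite Hausdorff distance from a convex set
$$Z=\bigcup_{v\in\VV}X'_v\times\R .$$
Here $\VV$ is a subtree of the tree of pieces, each $X'_v$ is a bushy subsurface,
and $X'_v\times\R$ contains every plane joining $v$ to a neighbor in $\VV$.
In particular $f$ is a quasi-isometric embedding. The group $G$ acts on $\VV$
with vertex stabilizers virtually $F\times\Z$. It is virtually $F\times\Z$ or
virtually the group of a non-geometric graph manifold with non-empty boundary.
\end{theorem}

\begin{proof}
Let $B$ be linked to its conjugates. Choose sequences linking $B$ to its
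conjugates by a finite set of generators, and let $\BB$ be the finite set of
subgroups which occur. For $g\in G$ and $B'\in\BB$ apply
Proposition~\ref{pr:block} to the map $x\mapsto f(gx)$ on $B'$. These maps have
common control functions. So $f(gB')$ is uniformly close to the product of $\R$
with a bushy subsurface in some piece $v(gB')$. Let $\VV$ be the set of these
pieces.

By (Y2), two cosets give the same piece exactly when the corresponding cosets of
their centers are at finite Hausdorff distance in $G$. Hence
$h\cdot v(gB')=v(hgB')$ defines an action of $G$ on $\VV$ with finitely many
orbits. The stabilizer $Q_v$ of $v$ acts coboundedly on the union $G_v$ of the
cosets which give $v$.

Suppose the stabilizers of two cosets share a subgroup $\Z^2$. By (Y1) their
pieces are equal or adjacent. If they are adjacent, this $\Z^2$ is mapped within
finite distance of the common plane, and hence coarsely onto it. A line in a
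tree which stays within finite distance of a subtree lies in it. So both
subsurfaces contain the corresponding boundary line. These adjacencies connect
$\VV$. Thus $\VV$ is a subtree, all its edges arise in this way, and $G$ acts on
it by automorphisms.

Fix $v\in\VV$, and let $S_v\subset X_v$ be the union of the subsurfaces of the
cosets in $G_v$. Project $f(G)$ to the piece $v$ and then to $X_v$. The result is
coarsely connected. The other pieces of $\VV$ project into boundary lines
contained in $S_v$, so the result is uniformly close to $S_v$. The smallest
subsurface $X'_v$ containing $S_v$ is therefore uniformly close to $S_v$, and is
bushy. So $f(G_v)$ is uniformly close to $Z_v=X'_v\times\R$, and $f(G)$ to
$Z=\bigcup Z_v$. The convex sets $Z_v$ are glued along whole planes, so $Z$ is
convex. A coarse equivalence of geodesic spaces is a quasi-isometry. Hence $G$ is
quasi-isometric to $Z$ and $Q_v$ to $Z_v$. By the Rigidity Theorem $Q_v$ is
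virtually $F\times\Z$. If $\VV$ is a single vertex we are done.

Otherwise call a boundary component of $X'_v$ \emph{glued} if it leads to a
neighbor in $\VV$. Color $v$ white if all boundary components are glued, and
black if not. The elements of $G$ act on $Z$ by uniform quasi-isometries which
coarsely permute the $Z_v$. By (Y1) they also coarsely permute the glued planes.
We claim that they preserve the colors, and that at a black vertex the unglued
lines are uniformly coarsely dense.

Let $T'_v$ be the dual tree of $X'_v$, and let $z_v$ be the locally finite
mod~$2$ cycle in $T'_v$ which is the sum of the glued lines. Its support consists
of the arcs with exactly one end on a glued line. These and the other arcs
connect all boundary components of $X'_v$, so $z_v\ne0$ exactly when $v$ is
black. A quasi-isometry $T'_v\times\R\to T'_w\times\R$ induces an isomorphism of
locally finite homology. Both complexes are $2$-dimensional, so this is a
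bijection of locally finite $2$-cycles. It respects supports up to a uniform
distance and commutes with locally finite sums. The only non-zero cycle supported
near a plane is the plane itself. So an element of $G$ taking $v$ to $w$ takes
$z_v\times\R$ to $z_w\times\R$. This shows that colors are preserved. Since $Q_v$
is cobounded, it also shows that the support of $z_v$ is empty or coarsely dense.
The claim follows, uniformly in $v$ because there are finitely many orbits.

Let $\Delta$ be the two-colored graph of $G$-orbits of vertices of $\VV$, with
the induced adjacency. By coboundedness of $Q_v$, the lines leading from $v$ to
any one neighboring orbit are coarsely dense as well. Thus $Z$ is a
$\Delta$-space, and by Proposition~\ref{pr:BN} the group $G$ is quasi-isometric
to $\pi_1(N_2(\Delta))$. We note that
\begin{equation}\label{eq:white}
\text{if $v$ is white in $\VV$, then $X'_v=X_v$ and every plane of $v$ leads to
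a piece of $\VV$.}
\end{equation}
Indeed, an arc on the frontier of $X'_v$ would lie in an unglued boundary
component. As $Y$ has boundary, $\Delta$ therefore has a black vertex. The
Rigidity Theorem completes the proof.
\end{proof}

\section{Graph manifolds with boundary}\label{sec:rigid}

\begin{theorem}\label{th:rigid}
Let $G$ be an infinite finitely presented group with no infinite torsion subgroup
and with $\bone(G)=0$. Suppose $G$ coarsely embeds in $\pi_1(N)$, where $N$ is a
non-geometric graph manifold with non-empty boundary. Then $G$ is virtually $\Z$,
$\Z^2$, $F\times\Z$, or the group of a non-geometric graph manifold with
non-empty boundary. In the last two cases every coarse embedding
$G\to\pi_1(N)$ is a quasi-isometric embedding.
\end{theorem}

An amalgam of graph manifold groups over $\Z$ always has $\bone=0$, but need not
be chained. The next lemma says that such an amalgam fits in $Y$ only if the edge
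group virtually lies in a torus.

\begin{lemma}\label{le:torus}
Let $G$ be one-ended and coarsely embedded in $Y$. Let $V$ be a chained vertex
group of a minimal splitting of $G$ over two-ended groups, and let $c$ be an
element of infinite order in an incident edge group $C$. Then a power of $c$
fixes a vertex of the tree $\VV$ given by Theorem~\ref{th:chained} for $V$.
\end{lemma}

\begin{proof}
The edge divides the Cayley graph of $G$ into two half-spaces, along a
neighborhood of $C$. Fix a large $R$. The group $C$ has finitely many orbits on
the edges leaving its $R$-neighborhood. So the complement of this neighborhood
has an infinite component $H$ in the half-space away from $V$. Since $G$ is
one-ended, the frontier of $H$ is infinite. Hence the stabilizer of $H$ in $C$ is
infinite, and contains a power of $c$. So $H$ contains a bi-infinite path $p$
which is periodic under this power. This path is at finite Hausdorff distance
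from $\langle c\rangle$, and its distance from $V$ tends to infinity with $R$.

Let $Z$ be the convex set close to $f(V)$. For large $R$ the path $f(p)$,
interpolated by geodesics, misses $Z$. The frontier of $Z$ lies in the disjoint
planes $L\times\R$, where $L$ is an unglued boundary component of some $X'_v$.
Since $Y$ is simply connected and $Z$ is connected, each component of
$Y\setminus Z$ abuts only one of these planes. Every path from $f(p)$ to $Z$
therefore meets one fixed piece. So $f(\langle c\rangle)$ stays within finite
distance of this piece.

For $v\in\VV$ the piece $c^kv$ comes uniformly close to $f(c^k)$. Distinct planes
of $Y$ are a definite distance apart. Hence the orbit $\{c^kv\}$ is bounded in
$\VV$, and $c^2$ fixes a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Replace $\tilde N$ by $Y$. By Theorem~\ref{th:chained} it suffices to prove that
$G$ is virtually $\Z$, virtually $\Z^2$, or chained. We use downward induction on
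the level $j$.

We need two standard facts \cite{Lu}. Groups with infinitely many ends and
virtual hyperbolic surface groups have $\bone>0$. For a finite graph of groups
with two-ended edge groups, $\bone$ is the sum of its values on the vertex
groups. By the first fact we may assume that $G$ is one-ended and not virtually a
surface group. This also starts the induction.

Let $T$ be the Bass--Serre tree of the splitting in Theorem~\ref{th:jsj}. All
vertex groups have $\bone=0$. So they are all rigid, and each is two-ended or
one-ended. By Lemma~\ref{le:level} and induction, the one-ended ones are
virtually $\Z^2$ or chained. If $T$ is a point we are done. If all vertex groups
are two-ended then $T$ is locally finite. In that case either $T$ is a line and
$G$ is virtually $\Z^2$, or $G$ is a block. A block in $Y$ is virtually
$F\times\Z$, by Proposition~\ref{pr:block} and the Rigidity Theorem, and so is
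chained.

In the remaining case $T$ has infinitely many vertices with one-ended stabilizer.
Let $V$ and $V'$ be the stabilizers of two of them, joined by a path whose
interior vertices have two-ended stabilizers. The edge groups along the path are
commensurable, so they share an element $c$ of infinite order. After replacing
$c$ by a power there is $a\in V$ with $\langle a,c\rangle\cong\Z^2$. This is
clear if $V$ is virtually $\Z^2$. If $V$ is chained, Lemma~\ref{le:torus} lets us
take $a$ and $c$ in a finite index subgroup $F\times\Z$ of a stabilizer $Q_v$.
That subgroup is linked to those used to construct $\VV$. Choose $a'\in V'$ in
the same way.

No non-trivial power of $a$ fixes the first edge of the path, since edge groups
do not contain $\Z^2$. The same holds for $a'$ and the last edge. By ping-pong on
$T$, the elements $a$ and $a'$ generate a free group of rank two, and
$$\langle a,a',c\rangle\cong F_2\times\Z .$$

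Now attach a linking class of subgroups to each one-ended vertex group $V$,
equivariantly. If $V$ is chained, take the class of the subgroup which shows it
to be chained. If $V$ is virtually $\Z^2$, take the class of the subgroups
$F\times\Z$ which contain a finite index subgroup of $V$; we have just seen that
there are some. The group $\langle a,a',c\rangle$ belongs to the classes of both
$V$ and $V'$. Since $T$ is connected, all these classes coincide. The common
class is invariant under conjugation, so $G$ is chained.
\end{proof}

\begin{question}
Is every finitely presented group which coarsely embeds in the group of a
non-geometric irreducible $3$-manifold virtually a $3$-manifold group?
\end{question}

\section{Two-colored graphs}\label{sec:graphs}

\begin{theorem}\label{th:class}
For non-geometric graph manifolds $M$ and $N$, with or without boundary, the
following are equivalent:
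\begin{enumerate}
\item $\tilde M$ has a bilipschitz embedding in $\tilde N$.
\item $\pi_1(M)$ quasi-isometrically embeds in $\pi_1(N)$.
\item $\pi_1(M)$ coarsely embeds in $\pi_1(N)$.
\item There is a simulation of $\Gamma(M)$ by $\Gamma(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate. Replace $M$
by $N_2(\Gamma(M))$ and $N$ by $N_m(\Gamma(N))$, where $m$ exceeds the number of
vertices of $\Gamma(M)$. Put $Y=\tilde N$.

Assume (3). If $N$ is closed, the relation consisting of all pairs is a
simulation. So let $N$ have boundary. In the proof of Theorem~\ref{th:chained} we
may use the groups of the Seifert pieces of $M$ for $\BB$, since their cosets are
connected by shared subgroups $\Z^2$. By (Y2) in $\tilde M$, distinct pieces of
$\tilde M$ give distinct pieces of $Y$. So $\VV$ is identified with the tree of
pieces of $\tilde M$. The argument with the cycles $z_v$ shows that this
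identification preserves colors. Put $a\RR b$ if some piece of $\tilde M$ over
$a$ is sent to a piece of $Y$ over $b$. Adjacent pieces go to adjacent pieces,
which gives (S1), and \eqref{eq:white} gives (S2).

Assume (4). We construct a connected union $Z$ of pieces of $Y$, and label its
pieces by vertices of $\Gamma(M)$ so that a piece over $b$ has a label $a$ with
$a\RR b$. Start with one such piece. Suppose a piece over $b$ has been labeled
$a$. We label the boundary circles of its base surface $\Sigma$ as follows.

If the piece was reached from an earlier piece, give the circle leading back the
label of that piece. For each neighbor $a'$ of $a$ not yet used, choose an
unlabeled circle leading to a vertex $b'$ with $a'\RR b'$, and label it $a'$.
This is possible by (S1) and the choice of $m$, and at least one circle remains.
If $a$ is black, label the remaining circles $\partial$. If $a$ is white then by
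(S2) each remaining circle leads to some vertex $b'$, and we label it by a
neighbor $a'$ of $a$ with $a'\RR b'$.

Lift the labels to the boundary lines. Across each line not labeled $\partial$
add the adjacent piece to $Z$, with that label, and continue. The result is a
$\Gamma(M)$-space which is convex in $Y$. By Proposition~\ref{pr:BN} it is
bilipschitz homeomorphic to $\tilde M$. This proves (1).
\end{proof}

\subsection{Deciding the condition}
Start with the set of all pairs of vertices, and repeatedly delete a pair which
violates (S1) or (S2) for the current set. A pair which belongs to a simulation
is never deleted. The final set is therefore a simulation if it is non-empty, and
otherwise none exists. This takes polynomial time.

\subsection{Examples}
The set of all pairs is a simulation if $\Gamma(M)$ is entirely black or
$\Gamma(N)$ is entirely white. By (S1) a simulation relates every vertex of
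$\Gamma(M)$ to some vertex, so if $\Gamma(N)$ is entirely black then so is
$\Gamma(M)$. The manifolds with boundary in every Seifert piece thus form the
least class. By \cite{BN} this is the quasi-isometry class of the right-angled
Artin groups on trees of diameter greater than two.

For $k\ge1$ let $P_k$ be the path with vertices $0,\dots,k$, of which only $0$ is
black. The pairs $(i,i+1)$ form a simulation of $P_k$ by $P_{k+1}$. There is none
in the other direction: by (S2) and induction, if $a\RR b$ then $b$ is at least
as far from a black vertex as $a$ is. This gives an infinite strictly increasing
chain.

Let $\Gamma_1$ be $P_1$ with a loop at the black vertex. Let $\Gamma_2$ be
obtained by attaching a black leaf to that vertex. The inclusion of $\Gamma_1$ in
$\Gamma_2$ is a simulation. So is the map back which sends the leaf to the black
vertex. The graphs are not bisimilar, since only $\Gamma_2$ has a black vertex
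with no white neighbor. The corresponding groups embed quasi-isometrically in
each other and are not quasi-isometric.

\section{Artin groups}

The Artin group of a finite simplicial graph with edge labels $m_{st}\ge2$ has a
generator for each vertex. For each edge it has the relation
$sts\cdots=tst\cdots$, with $m_{st}$ letters on each side. We use two known
results. A full subgraph generates its own Artin group \cite{vdL}. An Artin group
with connected graph is virtually a $3$-manifold group only if the graph is a
tree or a triangle with all labels $2$ \cite{Go}.

Following \cite{BN}, call a labeled tree \emph{big} if its diameter is at least
$3$, or its diameter is $2$ and some label exceeds $2$. The group of a big tree
is the group of a non-geometric graph manifold with boundary
\cite[Section 5]{BN}.

\begin{theorem}\label{th:artin}
An Artin group coarsely embeds in the group of some non-geometric graph manifold
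with non-empty boundary if and only if its presentation graph is a forest.
\end{theorem}

\begin{proof}
A forest is a full subgraph of a big tree, which gives one direction. A graph
which is not a forest has a full subgraph which is a cycle. It suffices to show
that the Artin group $A$ of a cycle does not embed.

The group $A$ is two-dimensional or of spherical type, so it is torsion free
\cite{CD,De}. The subgroups given by its edges have infinite center, and hence
$\bone=0$. They generate $A$, and consecutive ones have infinite intersection, so
$\bone(A)=0$ \cite{PT}. If $A$ embedded, Theorem~\ref{th:rigid} would make it
virtually the group of an aspherical $3$-manifold with non-empty boundary. By
\cite{Go} it would then be $\Z^3$, which is not such a group.
\end{proof}

For right-angled targets, the classification in \cite[Theorem 5.3]{BN} stays the
same when quasi-isometry is weakened to coarse embedding.

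\begin{theorem}
Let $A$ be the Artin group of a big tree, and let $A'$ be the right-angled Artin
group of a big tree. The following are equivalent:
\begin{enumerate}
\item $A$ coarsely embeds in $A'$.
\item $A$ is quasi-isometric to $A'$.
\item All labels of the tree of $A$ are even, and every edge which does not end
in a leaf has label $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is \cite[Theorem 5.3]{BN}, and (2) implies (1).
The decomposition graph for $A'$ is entirely black. Under (1),
Theorem~\ref{th:class} shows that the graph for $A$ is entirely black too. The
two graphs are then bisimilar, which gives (2).
\end{proof}

\end{document}
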